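\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BD}{\mathbf{D}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\HP}{\mathsf{HP}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\IGr}{\mathsf{IGr}}
\newcommand{\OGr}{\mathsf{OGr}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\Yu}{\mathsf{Y}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\Res}{\mathsf{Res}}
\DeclareMathOperator{\Pf}{\mathsf{Pf}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
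\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Fano varieties of Calabi--Yau type without Calabi--Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find a Hodge-theoretic obstruction to the existence of a Calabi--Yau component in the derived category of a smooth projective variety. We use it to show that no smooth double cover of $\IGr(2,6)$ branched in a quadric section has a $3$-Calabi--Yau component, which answers a question of Kuznetsov. It follows that the existence of such a component is not a deformation invariant of Fano varieties. We also show that, for every $n \ge 3$, a family of $n$-Calabi--Yau categories over a punctured curve can have trivial local monodromy and no smooth and proper Calabi--Yau limit.
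\end{abstract}

\maketitle

\section{Introduction}

The middle cohomology of a Fano variety sometimes looks like that of a Calabi--Yau threefold. Iliev and Manivel~\cite{IM} collected many such varieties. It is natural to expect that the resemblance is explained by a piece of the derived category of the following kind.

\begin{definition}
A nonzero smooth and proper dg category is {\sf $n$-Calabi--Yau} if its Serre functor is isomorphic to the shift $[n]$. An {\sf $n$-Calabi--Yau component} of a smooth projective variety $X$ is an admissible subcategory of $\BD(X)$ which is $n$-Calabi--Yau.
\end{definition}

Kuznetsov~\cite{K} gave a general construction of such components and compared it with the list of Iliev and Manivel. One variety was left unexplained: the double cover of the symplectic Grassmannian $\IGr(2,6)$ branched in a quadric section. He asked whether it has a $3$-Calabi--Yau component \cite[end of Section~4]{K}.

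There is a good reason to expect a positive answer. These double covers are smooth specializations of quadric sections of $\Gr(2,6)$, and every smooth quadric section has a $3$-Calabi--Yau component \cite[Section~4.5]{K}. So no deformation invariant, such as the Hodge numbers or the quantum cohomology, can give an obstruction. The goal of this paper is to show that the answer is nevertheless negative.

\begin{theorem}\label{thm-igr}
Let $X \to \IGr(2,6)$ be a double cover branched in a smooth quadric section. Then $X$ has no $n$-Calabi--Yau component with $n \ne 0$.
\end{theorem}

The same phenomenon occurs for another variety in the list.

\begin{theorem}\label{thm-23}
A smooth complete intersection of a quadric and a cubic in $\PP^7$ has a $3$-Calabi--Yau component if and only if the quadric is smooth.
\end{theorem}

The ``if'' part is due to Kuznetsov. In both theorems we exclude all admissible subcategories, and not only the orthogonals of exceptional collections. In fact, in the first example the missing category cannot be found outside $\BD(X)$ either.

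\begin{theorem}\label{thm-limit}
For every $n \ge 3$ there are a smooth pointed curve $(B,o)$, a smooth projective family $\CX \to B$, and an admissible $B^\circ$-linear subcategory $\CA \subset \Perf(\CX_{B^\circ})$ over $B^\circ = B \setminus \{o\}$ with the following properties. All fibers of $\CA$ are $n$-Calabi--Yau. But $\CA$ does not extend to a smooth and proper $B$-linear dg category whose fiber at $o$ is $n$-Calabi--Yau, even after a finite base change.
\end{theorem}

Since $\CX$ is smooth over $o$, the local monodromy is trivial and the Hodge structures have a pure limit. Thus the good reduction criterion known for K3 surfaces fails for Calabi--Yau categories. Degenerations with finite monodromy that cannot be filled in by a smooth \emph{variety} have been known for a long time, see~\cite{Vo,Wa}. Theorem~\ref{thm-limit} shows that noncommutative fibers do not remove this phenomenon.

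The obstruction behind these results is simple. The Hochschild homology of a Calabi--Yau category is a free module of rank one over its Hochschild cohomology. This standard fact (cf.\ \cite[Section~5.2]{K}) implies that the action of a class $\theta \in H^1(X,T_X)$ on the Hochschild homology of a component is determined by its action on the generator. In a family, it follows that the Yukawa coupling is bounded in terms of the first derivative of the top Hodge class (Theorem~\ref{thm-obstruction}).

Most of the work goes into showing that this bound fails near the double covers. For this we use Griffiths' residue calculus~\cite{Gr}, which was studied for Grassmannians in~\cite{FM}, and the symplectic geometry of period maps of Calabi--Yau type, which goes back to~\cite{BG}. The new ingredient is a formula for the Yukawa coupling as a residue on a zero-dimensional linear section of the spinor variety $\OGr_+(6,12)$. This section always has a point of multiplicity three, and that point produces the obstruction.

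We point out two limitations. Our examples are special members of their deformation families, and ``Calabi--Yau type'' refers here to Hodge numbers only. We do not impose the local Torelli condition of~\cite{IM}, whose failure is exactly what we exploit. Also, we do not settle the questions on classification and boundedness of Calabi--Yau categories raised in \cite[Section~5]{K}.

Section~\ref{sec-prelim} collects the facts we need on Hochschild homology. The obstruction is established in Section~\ref{sec-obstruction}. In Section~\ref{sec-examples} we prove Theorems~\ref{thm-igr} and~\ref{thm-23}, and in Section~\ref{sec-limits} we prove Theorem~\ref{thm-limit}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notations and conventions}

We work over $\C$. Categories are taken with their dg enhancements. As in~\cite{K}, a morphism of functors means a morphism of their kernels, or bimodules. The base $B$ of a family is a smooth connected variety, which we shrink freely around a chosen point. We write $X_b$ and $\CC_b$ for fibers, and $\CF^\bullet$ for the Hodge filtration.

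\subsection{Hochschild homology and cohomology}

Let $\CC$ be a smooth and proper $B$-linear dg category with relative Serre functor $\SSS$. We use the grading of~\cite{K}, so that
\[
\HH^\bullet(\CC) = \Ext^\bullet(\id,\id), \qquad \HH_\bullet(\CC) = \Ext^\bullet(\id,\SSS).
\]
These are $\CO_B$-modules, and composition gives an action $\HH^j \otimes \HH_i \to \HH_{i+j}$. We will use the following results.

\begin{enumerate}
\item[(H1)] The modules $\HH_i(\CC)$ are vector bundles and commute with base change. The periodic cyclic homology $\HP(\CC)$ is a vector bundle filtered by subbundles, with graded pieces $\HH_i(\CC)$. This is Kaledin's degeneration theorem in families \cite[Theorem~1.3]{Ma}. The bundle $\HP(\CC)$ carries the flat Gauss--Manin connection~\cite{Ge}. All these structures are functorial for $B$-linear functors.
\item[(H2)] If $\CA \subset \CC$ is admissible, the embedding and its adjoint make $\HH_\bullet(\CA)$ and $\HP(\CA)$ direct summands of $\HH_\bullet(\CC)$ and $\HP(\CC)$. Restriction of Hochschild cochains is an algebra homomorphism $\HH^\bullet(\CC) \to \HH^\bullet(\CA)$, and the inclusion $\HH_\bullet(\CA) \subset \HH_\bullet(\CC)$ is linear with respect to it.
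\item[(H3)] For a smooth projective $X$, the Hochschild--Kostant--Rosenberg isomorphisms twisted by the square root of the Todd class,
\[
\HH^j(X) \cong \bigoplus_{p+q=j} H^q(X,\Lambda^pT_X), \qquad \HH_i(X) \cong \bigoplus_{q-p=i} H^{p,q}(X),
\]
identify the action with contraction~\cite{CRV}. In a smooth projective family the second one is an isomorphism of vector bundles.
\item[(H4)] A semiorthogonal decomposition of a fiber of a smooth projective family extends to a linear semiorthogonal decomposition over an \'etale neighborhood of the corresponding point~\cite{BOR}.
\item[(H5)] If $\CA$ is $n$-Calabi--Yau over $\C$, then $n \ge 0$, $\HH_{\pm n}(\CA) \ne 0$, and $\HH_i(\CA) = 0$ for $|i| > n$ \cite[Theorem~1.1]{BGW}.
\end{enumerate}

\section{An obstruction to Calabi--Yau components}\label{sec-obstruction}

\subsection{The setup}

Let $\CX \to B$ be a smooth projective family and let $n \ge 1$. Assume that the spaces $\HH_{-n}(X_b)$ are one-dimensional. Then $\HH_{-n}(X_b) = H^{c+n,c}(X_b)$ for some $c$, and $\HH_n(X_b) = H^{c,c+n}(X_b)$. Fix a point $o \in B$ and trivialize these two line bundles near $o$. Denote the generator of the first one by $\Omega$. For $\theta,\theta_1,\dots,\theta_n \in H^1(X_b,T_{X_b})$ set
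\[
\kappa(\theta) = \theta\cdot\Omega \in H^{c+n-1,c+1}(X_b), \qquad
\Yu(\theta_1,\dots,\theta_n) = \theta_1\cdots\theta_n\cdot\Omega \in \C.
\]
The symmetric form $\Yu$ is the {\sf Yukawa coupling}. At each point it factors through $\kappa$. The question is whether it does so uniformly near a point where the rank of $\kappa$ drops.

\begin{theorem}\label{thm-obstruction}
Let $\CC$ be a smooth and proper $B$-linear dg category such that $\CC_o$ is $n$-Calabi--Yau. Assume that over a dense open subset $B^\circ \subset B$ it is equivalent to an admissible $B^\circ$-linear subcategory of $\Perf(\CX_{B^\circ})$. Then in a neighborhood of $o$ there is a holomorphic $n$-linear form $C$ on the bundle $H^{c+n-1,c+1}$ such that
\begin{equation}\label{eq-factor}
\Yu(\theta_1,\dots,\theta_n) = C(\kappa(\theta_1),\dots,\kappa(\theta_n))
\end{equation}
for all $b \in B^\circ$ near $o$ and all $\theta_i \in H^1(X_b,T_{X_b})$. In particular, for any hermitian metric on this bundle there is a constant $M$ such that near $o$
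\begin{equation}\label{eq-bound}
|\Yu(\theta_1,\dots,\theta_n)| \le M\, \|\kappa(\theta_1)\| \cdots \|\kappa(\theta_n)\|.
\end{equation}
\end{theorem}

If $X_o$ has an $n$-Calabi--Yau component, then by (H4) the Theorem applies over an \'etale neighborhood of $o$, with $B^\circ = B$.

\subsection{Two lemmas}

\begin{lemma}\label{lem-open}
If $\CC$ is smooth and proper over $B$ and $\CC_o$ is $n$-Calabi--Yau, then $\SSS \cong [n]$ over a Zariski neighborhood of $o$. Over this neighborhood $\HH_\bullet(\CC)$ is a free $\HH^\bullet(\CC)$-module on one generator of degree $-n$, and the same holds in each fiber.
\end{lemma}

\begin{proof}
An isomorphism $\id \to \SSS[-n]$ on $\CC_o$ is an element of $\HH_{-n}(\CC_o)$. By (H1) it extends to a morphism over a neighborhood of $o$. Its cone is a perfect bimodule, so it is perfect over $\CO_B$ and has closed support. This support does not contain $o$. The second statement follows by composing with the isomorphism.
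\end{proof}

\begin{lemma}\label{lem-summand}
In the situation of the Theorem, the inclusion $\HH_i(\CC) \subset \HH_i(\CX/B)$ over $B^\circ$ extends to a split embedding of holomorphic vector bundles over $B$.
\end{lemma}

\begin{proof}
By (H1) and (H2), over $B^\circ$ we have horizontal filtered maps
\[
\HP(\CC) \to \HP(\CX/B) \to \HP(\CC)
\]
whose composition is the identity. Both connections are defined on the whole of $B$. Choose flat frames on a small ball $U \subset B$. In these frames the maps are constant on the connected set $U \cap B^\circ$, so they extend to $U$. By continuity, the extensions preserve the filtrations and compose to the identity. It remains to pass to the graded pieces.
\end{proof}

\subsection{Proof of the Theorem}

By Lemma~\ref{lem-open}, near $o$ we have $\HH_{-n}(\CC) \cong \HH^0(\CC) \ne 0$. By Lemma~\ref{lem-summand} this bundle is a direct summand of the line bundle generated by $\Omega$, so it coincides with that line bundle. Thus $\Omega$ freely generates $\HH_\bullet(\CC)$, and the map
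\[
\HH^2(\CC) \xrightarrow{\ \cdot\,\Omega\ } \HH_{2-n}(\CC) \subset \HH_{2-n}(\CX/B)
\]
is a split embedding. Choose a retraction $r$ for it and set
\[
C(u_1,\dots,u_n) = r(u_1)\cdots r(u_n)\cdot\Omega \in \HH_n(\CC) \subset \HH_n(\CX/B).
\]
Now let $b \in B^\circ$. By (H3) a class $\theta \in H^1(X_b,T_{X_b})$ is an element of $\HH^2(X_b)$. Let $\bar\theta \in \HH^2(\CC_b)$ be its restriction. By (H2) we have $\kappa(\theta) = \bar\theta\cdot\Omega$, hence $r(\kappa(\theta)) = \bar\theta$. Using (H2) again, we get
\[
C(\kappa(\theta_1),\dots,\kappa(\theta_n)) = \bar\theta_1\cdots\bar\theta_n\cdot\Omega = \theta_1\cdots\theta_n\cdot\Omega.
\]
This proves~\eqref{eq-factor}, and~\eqref{eq-bound} follows since $C$ is bounded near $o$. \qed

\section{Explicit examples}\label{sec-examples}

\subsection{Quadric sections of $\Gr(2,6)$}

Let $V = \C^6$ and $G = \Gr(2,V) \subset \PP(\Lambda^2V)$. Then $\dim G = 8$, and $\Omega^8_G(6)$ is trivial. Let $\mu$ be a generator of this line bundle.

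We need Bott's theorem in the form given by Snow~\cite{Sn}. The irreducible summands of $\Omega^p_G$ are indexed by Young diagrams with $p$ boxes in a $2\times 4$ rectangle. For $l > 0$, the twist of a summand by $\CO(l)$ is acyclic if its diagram has a hook of length $l$. Otherwise its cohomology lies in one degree, equal to the number of hooks longer than $l$.

All hooks have length at most $5$. The diagrams without hooks of length $2$ are $\varnothing$, $(1)$ and $(2,1)$. The only diagram with a hook of length $5$ and none of length $4$ is $(4,1)$. Hence for even $l > 0$ and $q > 0$ we have
\begin{equation}\label{eq-bott}
H^q(G,\Omega^p_G(l)) = 0 \quad\text{unless $q = 1$ and $(p,l) \in \{(3,2),(5,4)\}$.}
\end{equation}

Let $X = \{F = 0\} \subset G$ be a smooth quadric section. Denote by $J_F$ the ideal generated by $\fgl(V)\cdot F$ in the homogeneous coordinate ring of $G$. The Hodge numbers of $X$ are computed in~\cite{IM}; we include a proof of what we need.

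\begin{lemma}\label{lem-jacobian}
$(i)$ We have $h^{7,0}(X) = h^{6,1}(X) = 0$, $h^{5,2}(X) = 1$ and $h^{4,3}(X) \le 69$. Outside the middle degree all cohomology is of type $(p,p)$.

$(ii)$ The Yukawa coupling of the deformations of $F$ in directions $a,b,c \in H^0(G,\CO(2))$ equals $\psi(abc)$, where $\psi$ is a linear functional on $H^0(G,\CO(6))$ vanishing on $J_F$.

$(iii)$ The space of such functionals has dimension at most $1$.
\end{lemma}

\begin{proof}
$(i)$ The last statement is the Lefschetz theorem. Since $H^9(G) = 0$, the space $H^{p-1,8-p}(X)$ is a quotient of $H^{8-p}(G,\Omega^p_G(\log X))$. Apply~\eqref{eq-bott} to the resolution
\[
0 \to \Omega^p_G(\log X) \to \Omega^p_G(X) \to \frac{\Omega^{p+1}_G(2X)}{\Omega^{p+1}_G(X)} \to \dots \to \frac{\Omega^8_G((9-p)X)}{\Omega^8_G((8-p)X)} \to 0.
\]
Of the groups that have to vanish, the only ones with $q = 1$ involve $\Omega^7_G$ or $\Omega^8_G$, so the exceptions in~\eqref{eq-bott} do not occur. We conclude that for $k \le 4$ the space $H^{8-k,k-1}(X)$ is spanned by the classes $\Res(f\mu/F^k)$ with $\deg f = 2k-6$. This gives $h^{7,0} = h^{6,1} = 0$ and $h^{5,2} \le 1$. Equality holds because $X$ has a $3$-Calabi--Yau component.

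If $f \in J_F$, the order of the pole can be lowered modulo exact forms. So $H^{4,3}(X)$ is a quotient of $H^0(G,\CO(2))/\fgl(V) F$. A general $F$ has finite stabilizer in $\mathsf{SL}(V)$ by~\cite{AVE}, since $H^0(G,\CO(2))$ is irreducible of dimension $105 > 35$. Its discriminant is nonzero, so its stabilizer in $\mathsf{GL}(V)$ is finite too. Hence $h^{4,3} \le 105 - 36 = 69$.

$(ii)$ The class $\Omega = \Res(\mu/F^3)$ generates $\CF^5$, and the Yukawa coupling is
\[
\langle \Omega, \partial_a\partial_b\partial_c\Omega\rangle = -60\,\langle \Omega, \Res(abc\,\mu/F^6)\rangle,
\]
where $\langle-,-\rangle$ is the intersection form. For $f \in J_F$ the class $\Res(f\mu/F^6)$ lies in $\CF^3$, which is orthogonal to $\CF^5$.

$(iii)$ Let $0 \to \CO \to \Sigma \to T_G \to 0$ be the Atiyah extension of $\CO(1)$. The representation $H^0(T_G(4))$ is irreducible, so the map $\fgl(V) \otimes H^0(\CO(4)) \to H^0(\Sigma(4))$ is surjective. Hence the degree $6$ part of $J_F$ is the image of $dF\colon H^0(\Sigma(4)) \to H^0(\CO(6))$.

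The section $dF$ of $\Sigma^\vee(2)$ vanishes nowhere. By its Koszul complex, the dimension of the cokernel is at most
\[
\sum_{k=2}^{9} h^{k-1}(\Lambda^k\Sigma(6-2k)).
\]
The bundle $\Lambda^k\Sigma(6-2k)$ is an extension of $\Omega_G^{8-k}(12-2k)$ by $\Omega_G^{9-k}(12-2k)$. The terms with $k \le 5$ vanish by~\eqref{eq-bott}, and those with $k = 7,8$ by~\eqref{eq-bott} and Serre duality. The term with $k = 6$ vanishes as $h^{2,5}(G) = h^{3,5}(G) = 0$. The last term is $h^8(\CO(-6)) = 1$.
\end{proof}

\subsection{The degeneration to double covers}\label{subsec-family}

Let $Q$ be a quadratic form and $\ell$ a linear form on $\Lambda^2V$, and let $\eps \in \C$. In the projective cone over $G$, with coordinates $x \in \Lambda^2V$ and $y \in \C$, consider the subvariety
\begin{equation}\label{eq-family}
y^2 = Q(x), \qquad \ell(x) = \eps y.
\end{equation}
Set $s = \eps^2$. For $s \ne 0$ this is the quadric section of $G$ with equation $F = Q - \ell^2/s$.

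Let $D$ be the set of triples $(Q,\ell,0)$ such that the $2$-form $\ell$ is nondegenerate and $Q$ cuts out a smooth divisor on $\IGr(2,6) = G \cap \{\ell = 0\}$. The set $D$ is connected, and the fibers over $D$ are exactly the double covers of Theorem~\ref{thm-igr}. The family is smooth near $D$.

The involution $(y,\eps) \mapsto (-y,-\eps)$ acts on the family. On a fiber over $D$ it is the covering involution, which acts on $H^7$ by $-1$ because $H^7(\IGr(2,6)) = 0$. Therefore, near a point of $D$ the Hodge filtration is an even function of $\eps$. So it is a holomorphic function of $(Q,\ell,s)$, and it satisfies Griffiths transversality in these variables.

It is convenient to combine the parameters into one quadratic form in $x$ and an auxiliary variable $t$:
\[
W(x,t) = Q(x) + 2t\,\ell(x) + st^2.
\]
We set
\begin{equation}\label{eq-derivatives}
\omega(x,t) = \frac{\partial W}{\partial x} = dQ(x) + 2t\ell \in \Lambda^2V^\vee, \qquad L = \frac12\frac{\partial W}{\partial t} = \ell(x) + st.
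\end{equation}
Tangent vectors to the parameter space are then quadratic forms $a(x,t)$. For $s \ne 0$, restriction to the hyperplane $L = 0$ takes $W$ to $F$ and $\omega$ to $dF$, and it takes $a$ to the derivative of $F$ in the direction $a$.

Choose a local holomorphic generator $\Omega$ of $\CF^5$, and write $a\Omega$ for its derivative along a vector field $a$. Then $\kappa(a)$ is the class of $a\Omega$ in $\CF^4/\CF^5$, and
\begin{equation}\label{eq-yukawa}
\langle\Omega, ab\Omega\rangle = 0, \qquad \Yu(a,b,c) = \langle \Omega, abc\Omega\rangle = -\langle a\Omega, bc\Omega\rangle.
\end{equation}
These formulas define holomorphic tensors $\kappa$ and $\Yu$ also at $s = 0$.

\begin{lemma}\label{lem-nonzero}
The tensor $\Yu$ is nonzero at all points of a dense open subset $D^\circ \subset D$.
\end{lemma}

\begin{proof}
By analyticity it is enough to find one such point. Fix $\ell$, and take a family $Q_\lambda = Q_0 + \lambda Q_1$ such that $Q_0$ cuts out a divisor on $\IGr(2,6)$ with a single node, at which $Q_1 \ne 0$.

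The cone over $\IGr(2,6)$ with its vertex removed has canonical bundle $\CO(-6)$. Let $\nu$ be the corresponding $8$-form with values in $\CO(6)$. Then $\Omega_\lambda = \Res(\nu/(y^2 - Q_\lambda)^3)$ lies in $\CF^5$. In Morse coordinates near the node, the form under the residue is $g\,du/(u_1^2 + \dots + u_8^2 - \lambda)^3$ with $g(0) \ne 0$.

Let $\delta$ be the vanishing class. The formulas of Picard--Lefschetz and Leray \cite[Chapters~V and~VI]{Ph} give
\[
\Omega_\lambda = H(\lambda) \pm \frac{\log\lambda}{2\pi i}\,e(\lambda)\,\delta, \qquad e(\lambda) = \langle \Omega_\lambda,\delta\rangle = e_1\lambda + O(\lambda^2),
\]
where $H$ and $e$ are holomorphic and $e_1 \ne 0$. Indeed, for a simple pole the vanishing period has order exactly $3$, and a triple pole corresponds to two derivatives in $\lambda$. Since $\langle\delta,\delta\rangle = 0$, we have $\langle H,\delta\rangle = e$, and therefore
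\[
\langle \Omega_\lambda, \partial_\lambda^3\Omega_\lambda\rangle = \mp\frac{e_1^2}{2\pi i\,\lambda} + O(1).
\]
This is nonzero for small $\lambda \ne 0$.
\end{proof}

\subsection{A linear section of the spinor variety}

Fix a volume form on $V$. For $\omega \in \Lambda^2V^\vee$ set $\omega^\sharp = \omega^2/2 \in \Lambda^2V$ and $\Pf(\omega) = \omega^3/6$, so that $\omega(\omega^\sharp) = 3\Pf(\omega)$. Define $x^\sharp$ similarly. Thus $G = \{x^\sharp = 0\}$.

The spinor variety $\OGr_+(6,12) \subset \PP(\C \oplus \Lambda^2V^\vee \oplus \Lambda^2V \oplus \C) = \PP^{31}$ has the affine chart
\[
(z,\omega,x,w) = (1,\omega,\omega^\sharp,\Pf(\omega)),
\]
see e.g.~\cite{LM}. Consequently, it satisfies the equations
\[
zx = \omega^\sharp, \qquad w\omega = x^\sharp, \qquad x\circ\omega = zw\cdot\id_V,
\]
where $x \circ \omega \in \fgl(V)$ is the matrix product, taken with the appropriate sign. It has dimension $15$ and canonical bundle $\CO(-10)$, and it is arithmetically Gorenstein. Also $h^0(\CO(2)) = 462$.

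Fix $(Q,\ell,0) \in D$. Let $Z$ be the scheme-theoretic intersection of the spinor variety with the linear subspace
\[
\PP^{16} = \{(z,\omega(x,t),x,0)\},
\]
where $\omega(x,t)$ is given by~\eqref{eq-derivatives}. In the coordinates $(z,x,t)$ the following equations hold on $Z$:
\begin{equation}\label{eq-z}
zx = \omega^\sharp, \qquad x^\sharp = 0, \qquad x\circ\omega = 0.
\end{equation}

\begin{lemma}\label{lem-z}
The scheme $Z$ is finite, and $Z = Z_0 \sqcup Z_1$. Here $\ell(x)$ vanishes nowhere on $Z_1$, while $Z_0$ is supported at the point $(1,0,0)$. In the chart $z = 1$ we have $\CO_{Z_0} = \C[t]/t^3$, and the coordinates of $x$ lie in the ideal $(t^2)$.
\end{lemma}

\begin{proof}
If $x = 0$, then $0 = \omega^\sharp = 4t^2\ell^\sharp$, so $t = 0$. Near this point $Z$ is defined by
\[
x = \omega^\sharp, \qquad \omega = dQ(\omega^\sharp) + 2t\ell, \qquad \Pf(\omega) = 0.
\]
The first two equations define a smooth curve with $\omega = 2t\ell + O(t^2)$ and $x = O(t^2)$. On this curve $\Pf(\omega) = 8\Pf(\ell)t^3 + O(t^4)$. This describes $Z_0$.

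If $x \ne 0$, then $x$ lies in the affine cone over $G$. The equation $x\circ\omega = 0$ says that $dQ(x) + 2t\ell$ vanishes on the tangent space $\fgl(V)x$ of this cone. If moreover $\ell(x) = 0$, then evaluation at $x$ gives $Q(x) = 0$, and $x$ is a singular point of the branch divisor. This is excluded. So the projective scheme $Z_1 = Z \setminus Z_0$ misses the hyperplane $\ell = 0$, and hence is finite.
\end{proof}

Thus the $15$ linear equations of $\PP^{16}$ form a regular sequence in the coordinate ring of the spinor variety. The quotient $R = \bigoplus R_i$ is a one-dimensional Gorenstein ring with canonical module $R(5)$. We have $R_i \subset H^0(\CO_Z(i))$ and
\[
\dim R_1 = 17, \qquad \dim R_2 = 462 - 15\cdot 32 + \tbinom{15}{2} = 87.
\]
By local duality, $H^0(\CO_Z(i))/R_i$ is dual to $R_{5-i}$. In other words, there is a linear functional $\rho$ on $H^0(\CO_Z(5))$ such that the pairings $\rho(fg)$ between $H^0(\CO_Z(i))$ and $H^0(\CO_Z(5-i))$ are perfect, and
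\begin{equation}\label{eq-duality}
R_i^\perp = R_{5-i}.
\end{equation}
In particular $\rho(R_5) = 0$. Write $\rho = \rho_0 + \rho_1$ according to the decomposition of $Z$. Since $t^2$ spans the socle of $\CO_{Z_0}$, we have
\begin{equation}\label{eq-socle}
\rho_0(z^3t^2) \ne 0.
\end{equation}

Let $P = \bigoplus P_i \subset R$ be the subring generated by $x$ and $t$. Two elements of $R_2$ will be important:
\[
\xi = z\,\ell(x) = \ell(\omega^\sharp) \in P_2, \qquad \eta = zt.
\]

\begin{lemma}\label{lem-subring}
We have $R_2 = P_2 \oplus \C\eta \oplus \C z^2$, so $\dim P_2 = 85$. Furthermore, $P_4$ is the kernel of the surjection $R_4 \to H^0(\CO_{Z_0}(4))$.
\end{lemma}

\begin{proof}
The relation $zx = \omega^\sharp$ gives $zP_k \subset P_{k+1} + \C zt^k$. By induction, $R_i$ is spanned by $P_i$ and the monomials $z^jt^{i-j}$ with $j \ge 1$. On $Z_0$ the space $P_i$ restricts into the ideal $(t^i)$. This proves the first statement.

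Next, in $R$ we have $3\Pf(\omega) = \omega(\omega^\sharp) = z\,\omega(x) = 0$, because $\omega(x)$ is a multiple of the trace of $x\circ\omega$. Since $\Pf(\omega) \equiv 8\Pf(\ell)t^3$ modulo the coordinates of $x$, it follows that $zt^3 \in P_4$. The remaining monomials $z^4$, $z^3t$, $z^2t^2$ restrict to a basis on $Z_0$, while $P_4$ restricts to zero.
\end{proof}

For small $s$ the form $L = \ell(x) + st$ vanishes nowhere on $Z_1$. So we can define a functional on $R_6$ by
\[
\varphi(f) = \rho_1(f/L).
\]
The schemes $Z$ form a flat family over $D$, and the length of $Z_0$ is constant. Hence $\rho$ and $\varphi$ can be chosen locally to depend holomorphically on $(Q,\ell,s)$.

\begin{lemma}\label{lem-kernel}
An element $f \in R_2$ satisfies $\varphi(fP_4) = 0$ if and only if $f \in LR_1$. The trilinear form $\varphi(abc)$ on $P_2$ has rank $69$ for $s \ne 0$, and rank $68$ for $s = 0$.
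\end{lemma}

Here the rank means the codimension of the kernel.

\begin{proof}
First note that an element of $R_1$ or $R_2$ which vanishes on $Z_1$ is zero. Indeed, by~\eqref{eq-duality} it is orthogonal to $R_4$ or $R_3$ respectively, and these spaces restrict surjectively to $Z_0$.

If $f = Lg$ with $g \in R_1$, then $\varphi(fP_4) = \rho_1(gP_4) = \rho(gP_4) = 0$.

Conversely, assume $\varphi(fP_4) = 0$, and let $g_1 = f/L$ on $Z_1$. The functional $\rho_1(g_1\cdot -)$ on $R_4$ vanishes on $P_4$. By Lemma~\ref{lem-subring} it equals $-\rho_0(g_0\cdot -)$ for some $g_0 \in H^0(\CO_{Z_0}(1))$. Then $g = (g_0,g_1)$ is orthogonal to $R_4$, so $g \in R_1$. The element $f - Lg$ vanishes on $Z_1$, hence is zero.

By the first paragraph, $LR_1 = LP_1 \oplus \C zL$ has dimension $17$. The element $zL = \xi + s\eta$ lies in $P_2$ exactly when $s = 0$. So the kernel $P_2 \cap LR_1$ of the trilinear form has dimension $16$ for $s \ne 0$, and $17$ for $s = 0$.
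\end{proof}

\begin{lemma}\label{lem-orders}
For $a,b \in P_2$ we have
\[
\varphi(\xi ab) = -s\,\varphi(\eta ab), \qquad \varphi(\xi^2a) = s^2\varphi(\eta^2a),
\]
and
\[
\varphi(\xi^3) = -s^2\rho_0(z^3t^2) - s^3\varphi(\eta^3).
\]
\end{lemma}

\begin{proof}
Since $\xi = zL - s\eta$ and $\rho(R_5) = 0$, for any $f \in R_4$ we have
\[
\varphi(\xi f) = -\rho_0(zf) - s\,\varphi(\eta f).
\]
The elements $ab$ and $\eta a$ vanish on $Z_0$. Taking $f = ab$ gives the first formula. Setting $b = \xi$ in it and taking $f = \eta a$ gives the second. Setting $a = \xi$ in the second and taking $f = \eta^2$ gives the third.
\end{proof}

\subsection{The failure of the bound}

We regard $\xi$ as the vector field on the parameter space whose value at $W$ is the quadratic form $\ell(\omega(x,t)^\sharp)$. Its $s$-component is the coefficient of $t^2$, so
\[
\xi(s) = 12\Pf(\ell) \ne 0.
\]

\begin{proposition}\label{prop-key}
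Near any point of $D^\circ$ we have
\[
\kappa(\xi) = O(s) \qquad\text{and}\qquad \Yu(\xi,\xi,\xi) = s^2\cdot(\text{a nowhere vanishing function}).
\]
At nearby points with $s \ne 0$ the form $\Yu$ has rank $69$.
\end{proposition}

\begin{proof}
The functional $\varphi$ vanishes on $LP_5$, since $\rho_1(P_5) = \rho(P_5) = 0$. So for $s \ne 0$ it descends to sextic forms on the hyperplane $L = 0$, that is, to sextic forms in $x$. By~\eqref{eq-z} it kills the multiples of the Pl\"ucker quadrics and of the entries of $x \circ dF$. Thus it is a functional on $H^0(G,\CO(6))$ vanishing on $J_F$. By Lemma~\ref{lem-jacobian},
\[
\Yu(a,b,c) = h\cdot\varphi(abc)
\]
for some function $h$. Both trilinear forms are holomorphic and nonzero near a point of $D^\circ$, so $h$ is holomorphic and invertible there. The statements about $\Yu$ now follow from Lemma~\ref{lem-kernel}, Lemma~\ref{lem-orders} and~\eqref{eq-socle}.

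It remains to show that $\kappa(\xi) = 0$ at each point $W_0 \in D^\circ$. Assume the contrary. At $W_0$ the kernel of $\Yu$ has codimension $68$, and it contains both $\xi$ and the kernel of $\kappa$. So $\kappa$ has rank at least $69$, and it is surjective by Lemma~\ref{lem-jacobian}. Thus at $W_0$ the Lagrangian subspace $\CF^4$ is spanned by $\Omega$ and its first derivatives.

Set $u = \xi\Omega$. Since $\Yu(\xi,-,-) = 0$ at $W_0$, formulas~\eqref{eq-yukawa} give two facts at this point:
\begin{enumerate}
\item[(a)] $u$ is orthogonal to all derivatives of $\Omega$ of order at most $2$;
\item[(b)] for every vector field $c$, the vector $cu$ is orthogonal to $\CF^4$, and so lies in $\CF^4$.
\end{enumerate}

Let $a$ and $b$ be constant vector fields. The function $\langle u, bu\rangle = -\Yu(\xi,b,\xi)$ is divisible by $s^2$ by Lemma~\ref{lem-orders}. Differentiating it along $a$, we get
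\[
\langle au,bu\rangle + \langle u, ab\xi\Omega\rangle = 0 \quad\text{at $W_0$.}
\]
The first term vanishes by (b). The differential operator $ab\xi - \xi ab$ has order at most $2$, so (a) gives $\langle u, \xi ab\Omega\rangle = 0$ at $W_0$.

By (b), at $W_0$ we can write $\xi u \equiv d\,\Omega \bmod \C\Omega$ for some tangent vector $d$. Differentiating the identity $\Yu(\xi,a,b) = -\langle u, ab\Omega\rangle$ along $\xi$, we obtain at $W_0$
\[
\xi\big(\Yu(\xi,a,b)\big) = -\langle \xi u, ab\Omega\rangle = \Yu(d,a,b) = h\,\varphi(dab).
\]
On the other hand, $\Yu(\xi,a,b) = -hs\,\varphi(\eta ab)$ by Lemma~\ref{lem-orders}. So the left side equals $-h\,\xi(s)\,\varphi(\eta ab)$.

The products $ab$ span $P_4$. Hence Lemma~\ref{lem-kernel} gives
\[
\xi(s)\,\eta + d \in \ell(x) R_1 \subset P_2.
\]
But $d \in P_2$ and $\xi(s) \ne 0$, so $\eta \in P_2$. This contradicts Lemma~\ref{lem-subring}.
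\end{proof}

\subsection{Proof of Theorem~\ref{thm-igr}}

Let $\CA$ be an $n$-Calabi--Yau component of a fiber of~\eqref{eq-family} over a point of $D$, with $n \ne 0$. By (H5) and Lemma~\ref{lem-jacobian} we have $n = 3$ or $n = 1$. By (H4) and Lemma~\ref{lem-open}, all fibers over a Zariski neighborhood of this point have an $n$-Calabi--Yau component. So we may assume that the point lies in $D^\circ$.

Let $n = 3$. For $s \ne 0$ the vector $\xi$ is a first-order deformation of the fiber. Apply~\eqref{eq-bound} with all three $\theta_i$ equal to its Kodaira--Spencer class. By Proposition~\ref{prop-key} we get $|s|^2 \le M'|s|^3$ for some constant $M'$ and all small $s \ne 0$. This is absurd.

Let $n = 1$. Take a nearby fiber $X$ with $s \ne 0$, and a $1$-Calabi--Yau component $\CA'$ of it. By Proposition~\ref{prop-key} and Lemma~\ref{lem-jacobian}, the map $\kappa$ is surjective and $\Yu$ induces a trilinear form with zero kernel on $H^{4,3}(X)$. Choose a nonzero $v \in \HH_{-1}(\CA') \subset H^{4,3}(X)$. Then $\theta_1\theta_2\cdot v \ne 0$ for some $\theta_1,\theta_2 \in H^1(X,T_X)$. By (H2) this class lies in $\HH_3(\CA')$, which is zero by (H5). This contradiction completes the proof. \qed

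\subsection{Intersections of a quadric and a cubic}

Now we prove Theorem~\ref{thm-23}. Let $X = \{Q = E = 0\} \subset \PP^7$ be smooth, with $\deg Q = 2$ and $\deg E = 3$. If $Q$ is smooth, a $3$-Calabi--Yau component is constructed in \cite[Section~4.2]{K}.

Recall the description of the cohomology of $X$ from~\cite{Ko}. Consider the Jacobian ring of the polynomial $uQ(x) + vE(x)$. The space $H^{5-k,k}(X)$ is the part of this ring spanned by the elements $u^iv^jf(x)$ with $i+j = k$ and $\deg f = 2i+3j-3$. Up to nonzero constants, a deformation $(Q',E')$ acts as multiplication by $uQ' + vE'$. In particular, $\HH_{-3}(X) = H^{4,1}(X)$ is spanned by $\Omega = v$.

If $Q$ is smooth, the relations $u\,\partial_iQ + v\,\partial_iE = 0$ show that every $ux_i$ is a multiple of $v$. So in this case $\kappa$ is surjective.

Now let $Q$ be singular at a point $e$. Then $E(e) \ne 0$, as $X$ is smooth. Let $\theta$ be the class of the deformation $(Q',E') = (\partial_eE,0)$. Since $\partial_eQ = 0$, we have
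\[
\kappa(\theta) = uv\,\partial_eE = u\,\partial_e(uQ + vE) = 0.
\]
On the other hand, $\theta \ne 0$. Indeed, a trivial first-order deformation of $X \subset \PP^7$ is induced by $\fgl_8$. It therefore changes $Q$ by a quadric vanishing at $e$, whereas $\partial_eE(e) = 3E(e) \ne 0$.

Suppose that $X$ has a $3$-Calabi--Yau component, and apply Theorem~\ref{thm-obstruction} to the family of all smooth intersections. At the points where $\kappa$ is surjective, \eqref{eq-factor} and~\eqref{eq-yukawa} give
\[
\langle \alpha, \theta'\cdot\beta\rangle = -C(\kappa(\theta'),\alpha,\beta)
\]
for all deformations $\theta'$ and all $\alpha,\beta \in H^{3,2}$. These points are dense, so by continuity the formula also holds for $X$. Hence $\theta$ acts by zero on $H^{3,2}(X)$. It acts by zero on $H^{4,1}(X)$ too, and so by duality on $H^{2,3}(X)$.

Thus $\theta$ lies in the kernel of the differential of the period map. But this differential is injective for all smooth complete intersections other than cubic surfaces and even-dimensional intersections of two quadrics~\cite{Fl}. This contradiction proves the Theorem. \qed

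\section{Limits of Calabi--Yau categories}\label{sec-limits}

\subsection{Proof of Theorem~\ref{thm-limit}}

Fix $(Q,\ell,0) \in D^\circ$. Let $B$ be the open subset of the $\eps$-line over which the family~\eqref{eq-family} is smooth, and let $o = 0$. The construction of~\cite{K} is based on the rectangular Lefschetz decomposition
\[
\BD(G) = \langle \mathcal{B}, \mathcal{B}(2), \mathcal{B}(4)\rangle, \qquad
\mathcal{B} = \langle \CO, \mathcal{U}^\vee, S^2\mathcal{U}^\vee, \CO(1), \mathcal{U}^\vee(1)\rangle,
\]
where $\mathcal{U}$ is the tautological bundle. The ten bundles generating $\mathcal{B}$ and $\mathcal{B}(2)$ restrict to an exceptional collection on each fiber over $B^\circ$. Their orthogonal $\CA$ is an admissible $B^\circ$-linear subcategory, and its fibers are $3$-Calabi--Yau by~\cite{K}.

Suppose that after a finite base change $\CA$ extends to a smooth and proper category with a $3$-Calabi--Yau fiber at a point over $o$. Then Theorem~\ref{thm-obstruction} applies to the pullback of the family. As before, \eqref{eq-bound} and Proposition~\ref{prop-key} give $|s|^2 \le M'|s|^3$ as $s \to 0$, which is absurd. This proves the Theorem for $n = 3$.

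For $n > 3$ take the product of the family with $n-3$ fixed elliptic curves, and tensor $\CA$ with their derived categories. The fibers of the resulting subcategory are $n$-Calabi--Yau, and the spaces $\HH_{-n}$ of the varieties are one-dimensional. Apply~\eqref{eq-bound} to three copies of $\xi$ and one fixed nonzero deformation of each elliptic curve. By the K\"unneth formula, the left side again has exact order $|s|^2$, and the right side is $O(|s|^3)$. \qed

\subsection{A question}

By (H4) and Lemma~\ref{lem-open}, having an $n$-Calabi--Yau component is a Zariski open condition in smooth projective families. Theorems~\ref{thm-igr} and~\ref{thm-23} show that it is not closed, even for Fano varieties. However, our obstruction disappears when $\kappa$ is surjective on the tangent space of a versal family, since then~\eqref{eq-factor} holds automatically. This leaves open the following.

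\begin{question}
Let $X$ be a Fano variety of dimension $2c+3$ whose odd cohomology lies in the middle degree and has the Hodge numbers of a Calabi--Yau threefold. Assume that $\kappa\colon H^1(X,T_X) \to H^{c+2,c+1}(X)$ is an isomorphism. Does $X$ have a $3$-Calabi--Yau component?
\end{question}

\end{document}
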